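\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{ass}{Assumption}
\newtheorem{sass}{SPDE Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{deff}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\Pp}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\m}{\mathfrak m}
\newcommand{\Id}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp Thresholds for Stochastic Persistence in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the persistence criterion of F\"oldes and Stacy for Markov processes on Polish spaces. The drift of the average Lyapunov function need not extend continuously to the extinction set, and the variance bound is replaced by a moment condition which we show to be optimal. For reaction-diffusion systems with rough multiplicative noise we prove a stochastic Harnack inequality. It implies that each invasion rate is a single Lyapunov exponent, that positive rates give persistence at every point of the domain, and that negative rates give local extinction. For one equation with nondegenerate noise we show that persistence holds if and only if the Lyapunov exponent at zero is positive, critical case included. Finally, we compute the critical noise strength of the Fisher-KPP equation with space-time white noise. This answers a question of Khoshnevisan, Kim, Mueller and Shiu for noise coefficients that are differentiable at zero.
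\end{abstract}

\maketitle

\section{Introduction}

Many random dynamical systems leave invariant a closed set $\M_0$ of states in which a species or a disease has died out. Such a system is stochastically persistent if, started outside $\M_0$, it spends all but a small fraction of its time in a compact set disjoint from $\M_0$. Persistence is usually proved with an average Lyapunov function, a function $V$ which decreases on average near $\M_0$. Bena\"im \cite{Ben} developed this method on locally compact spaces, and F\"oldes and Stacy \cite[Theorem 3.1]{FS} carried it to Polish spaces. Besides conditions giving tightness and uniform integrability, they require that:
\begin{enumerate}[label=(\roman*)]
\item the generator applied to $V$ extends continuously to $\M_0$;
\item the quadratic variation of $V$ along the process grows at most linearly in mean.
\end{enumerate}
For SPDEs, (i) forces a passage to polar coordinates. The resulting criterion \cite[Theorems 6.55, 6.58]{FS} involves all invariant measures of a projective process, bounds only the total population from below, and is only shown to be sufficient. A strong maximum principle, uniqueness of the projective measure, and sharpness of the threshold are left open in \cite[Remarks 6.57, 7.22, 7.10]{FS}.

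Our general result, Theorem \ref{main}, contains \cite[Theorem 3.1]{FS}. It replaces (i) by an upper semicontinuous bound on the mean increment of $V$ over a fixed time. It replaces (ii) by a bound on a $\phi$-moment of the increments, where $\int^\infty ds/\phi(s)<\infty$. Theorem \ref{sharp} shows that this integral test cannot be weakened.

Without (i), polar coordinates are no longer needed. Instead, we prove a Harnack inequality for linear SPDEs which is uniform over bounded random coefficients. It shows that, up to a bounded error in the logarithm, a population grows at a rate which does not depend on its initial shape. We obtain the following results.
\begin{itemize}
\item For systems, the strong maximum principle holds and the projective measure is unique (Lemmas \ref{wp} and \ref{rates}). Positive invasion rates give lower bounds at every point, and negative rates give local extinction (Theorem \ref{systems}). The noise need not be diagonal in the eigenbasis, and the coefficients need less smoothness than in \cite{FS}.
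\item For one equation with Lyapunov exponent $\lambda$ at zero, we determine the long-time behavior for $\lambda>0$, $\lambda<0$ and $\lambda=0$ (Theorem \ref{scalar}).
\item For $\partial_tu=u_{xx}+u-u^2+\epsilon u\dot W$ on a circle of length $2$, a nontrivial invariant measure exists if and only if $\epsilon^2<2\sqrt{21}-6$ (Theorem \ref{kpp}). Previously, small and large $\epsilon$ were treated in \cite{KKMS}, where the existence of a critical value is posed as an open problem.
\item For the SIR model of \cite{FS} we find the exact threshold (Theorem \ref{sir}).
\end{itemize}

Several of our tools have a history. The proof of Theorem \ref{main} follows the scheme of \cite{Ben}, and semicontinuous fixed-time criteria go back to Hutson \cite{Hut} in the deterministic case. The Harnack inequality uses Mueller's iteration \cite{Mue}; see \cite{FSY} for recent strict positivity theorems for scalar equations on metric measure spaces. Projective contraction and correctors for the stochastic heat equation appear in \cite{Sin,GK}. The closest earlier result to Theorem \ref{scalar} is due to Blessing and Rosati \cite{BR}. For spatially regular noise and $\lambda>0$ they use a corrector to prove quantitative instability estimates, which we do not recover. Our test function for $\lambda=0$ is of Lamperti type \cite{Lam}. General extinction criteria are given in \cite{FS2,NN}, and an infinite-dimensional one is announced in \cite{FS}.

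We do not obtain a necessary and sufficient condition for every system, and Remark \ref{limits} shows that invasion rates alone cannot give one. The problem in \cite{KKMS} is posed for Lipschitz noise coefficients, and we leave open those which are not differentiable at zero.

Section \ref{s2} contains the assumptions, and Sections \ref{s3} and \ref{s4} state and prove the general results. Section \ref{s5} treats SPDEs, and Section \ref{s6} gives examples.

\section{Definitions and Assumptions}\label{s2}

Let $\M$ be a Polish space and $\M_0$ a closed subset with nonempty complement $\M_+$. Let $X_t=X_t^x$ be a cadlag homogeneous Markov process on $\M$ with respect to a filtration $(\F_t)$, with semigroup $\Pp_t$. We write $\mu f=\int f\,d\mu$ and $\mu_t=\mu_t^x=\frac1t\int_0^t\delta_{X_s^x}\,ds$. The set of invariant probability measures carried by $F$ is $P_{inv}(F)$. Measures are given the weak topology.

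\subsection{Invariant Sets and the Feller Property}

\begin{ass}\label{a1}
If $x\in\M_0$ (respectively $\M_+$), then almost surely $X_t^x\in\M_0$ (respectively $\M_+$) for all $t$.
\end{ass}

\begin{ass}\label{a2}
Each $\Pp_t$ maps bounded continuous functions to continuous functions.
\end{ass}

\begin{ass}\label{a3}
For every $\epsilon>0$ there is a compact $\K\subset\M$ such that $\limsup_{t\to\infty}\mu_t^x(\K^c)\le\epsilon$ a.s.\ for every $x\in\M_+$.
\end{ass}

The process is \emph{stochastically persistent} if these sets $\K$ can be taken inside $\M_+$. Thus Assumption \ref{a3} is necessary for persistence.

\subsection{Lyapunov Functions}

\begin{deff}
A measurable $f:\M\to\R$ is tame if for every $\epsilon>0$ there is $R$ such that $\limsup_{t\to\infty}\mu_t^x(|f|\Id_{|f|>R})\le\epsilon$ a.s.\ for every $x\in\M_+$.
\end{deff}

If $f$ is tame and $x\in\M_+$, then almost surely $f(X_\cdot)$ is locally integrable and $\int_t^{t+T}|f(X_s)|\,ds=o(t)$. By Birkhoff's theorem, $f$ is integrable for every measure in $P_{inv}(\M_+)$.

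\begin{deff}
A gauge is a convex function $\phi:[0,\infty)\to[0,\infty)$ such that $\phi(0)=0$, $\phi(s)/s\to\infty$ as $s\to\infty$, and $\phi(s)/s^2$ is nonincreasing.
\end{deff}

\begin{deff}\label{pair}
Let $V:\M_+\to\R$ be measurable and $H:\M\to\R$ upper semicontinuous, with $H$ and $V^-\Id_{\M_+}$ tame. We call $(V,H)$ a $\phi$-Lyapunov pair if there are $T>0$ and a measure $\vartheta$ of mass $T$ on $[0,T]$ with the following property. For every $x\in\M_+$, the path $V(X_\cdot)$ is a.s.\ locally integrable, and
\[
Y_s:=V(X_{s+T})-V(X_s)-\int H(X_{s+r})\,\vartheta(dr)
\]
satisfies $\E[Y_s\mid\F_s]=0$ and $\limsup_{t\to\infty}\frac1t\int_0^t\E\phi(|Y_s|)\,ds<\infty$.
\end{deff}

Lebesgue measure $\vartheta$ corresponds to $H=\mathcal LV$ on $\M_+$, where $\mathcal L$ is the generator. The choice $\vartheta=T\delta_0$ corresponds to $H=(\Pp_TV-V)/T$ on $\M_+$.

\begin{ass}\label{a4}
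There is a countable family of Lyapunov pairs, each with a gauge satisfying
\begin{equation}\label{test}
\int_1^\infty\frac{ds}{\phi(s)}<\infty,
\end{equation}
such that every $\mu\in P_{inv}(\M_0)$ has $\mu H<0$ for at least one pair.
\end{ass}

For example, \eqref{test} holds for $s^j$ with $1<j\le2$ and for $s\log^2(e+s)$, but not for $s\log(e+s)$.

\section{Main General Results}\label{s3}

\begin{thm}\label{main}
Under Assumptions \ref{a1}--\ref{a4}, the following hold.
\begin{enumerate}[label=(\roman*)]
\item For $x\in\M_+$, almost surely every limit point of $\mu_t^x$ as $t\to\infty$ lies in $P_{inv}(\M_+)$.
\item The process is stochastically persistent. The compact sets can be chosen inside any open $O\subset\M_+$ which has full measure for every element of $P_{inv}(\M_+)$.
\item $P_{inv}(\M_+)$ is nonempty.
\end{enumerate}
\end{thm}

\begin{thm}\label{sharp}
Let $\phi$ be any gauge violating \eqref{test}. There is a process on a compact space which satisfies Assumptions \ref{a1}--\ref{a3} and has a $\phi$-Lyapunov pair with $V\ge0$, $H$ continuous and $\mu H=-1$ for all $\mu\in P_{inv}(\M_0)$, but which is not stochastically persistent.
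\end{thm}

\begin{rem}
Assumptions 1--6 of \cite{FS} imply ours. Assumption \ref{a3} is \cite[Lemma 4.8]{FS}. Integrating their Assumption 4(ii) in time shows that the continuous extension $H$ of $\mathcal LV$ is tame. Take $T=1$ and Lebesgue measure for $\vartheta$. Then $Y_s$ is a martingale increment with $\E Y_s^2=\E\int_s^{s+1}\Gamma V(X_r)\,dr$, where $\Gamma$ is the carr\'e du champ. So their Assumption 5 gives the moment bound with $\phi(s)=s^2$, and their Assumption 4(i) gives $\mu H<0$.
\end{rem}

\section{Proofs}\label{s4}

We begin with a form of the classical strong law of Chung and Chow.

\begin{lem}\label{slln}
Let $\phi$ be a gauge satisfying \eqref{test}. Let $Y$ be a measurable process such that $Y_s$ is $\F_{s+T}$-measurable, $\E[Y_s\mid\F_s]=0$, and $\limsup_t\frac1t\int_0^t\E\phi(|Y_s|)\,ds<\infty$. Then $\int_0^tY_s\,ds=o(t)$ a.s.
\end{lem}

\begin{proof}
Let $D_n$ and $\bar D_n$ be the averages of $Y$ and $|Y|$ over $[nT,(n+1)T]$. Jensen's inequality gives $\sum_{l\le n}\E\phi(\bar D_l)\le Cn$ for $n\ge1$. Summation by parts and \eqref{test} give $\sum_{n\ge1}\E\phi(\bar D_n)/\phi(n)<\infty$. Since $\phi(s)/s$ is nondecreasing and $\phi(s)/s^2$ is nonincreasing,
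\[
\sum_{n\ge1}\E\min(\bar D_n^2/n^2,\bar D_n/n)<\infty .
\]
In particular $\bar D_n=o(n)$ a.s. The $D_n$ are martingale differences along even $n$ and along odd $n$. Splitting $D_n/n$ according to whether $\bar D_n\le n$ and centering, we write each of the two series $\sum D_n/n$ as an $L^2$-bounded martingale plus an absolutely convergent series. Kronecker's lemma finishes the proof.
\end{proof}

In particular, let $F_s$ be $\F_{s+T}$-measurable with $\sup_s\E|F_s|^j<\infty$ for some $j>1$. Then
\begin{equation}\label{comp}
\int_0^tF_s\,ds=\int_0^t\E[F_s\mid\F_s]\,ds+o(t)\quad\text{a.s.}
\end{equation}

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1.} Let $x\in\M_+$. By Assumption \ref{a3}, almost surely $(\mu_{t_n})$ is tight for all $t_n\to\infty$. Apply \eqref{comp} to $F_s=f(X_{s+T})$, for rational $T$ and for $f$ in a countable family of bounded continuous functions which separates measures. By Assumption \ref{a2}, almost surely every limit point $\mu$ satisfies $\mu\Pp_T=\mu$ for rational $T$. By right continuity, $\mu$ is invariant.

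\emph{Step 2.} Let $(V,H)$ be one of the pairs. Lemma \ref{slln} and the tameness of $H$ give
\begin{equation}\label{VH}
\frac1T\int_t^{t+T}V(X_s)\,ds=\int_0^tH(X_s)\,ds+o(t)\quad\text{a.s.}
\end{equation}
As $V^-$ is tame, $\liminf_t\mu_tH\ge0$ a.s. If $X_0$ has law $\nu\in P_{inv}(\M_+)$, the left side of \eqref{VH} is stationary, so it is $o(t)$ in probability. Birkhoff's theorem then gives $\nu H=0$.

\emph{Step 3.} Let $\K_n$ and $R_{H,n}$ be given by Assumption \ref{a3} and by tameness, with $\epsilon=1/n$. Let $\mathcal Q$ be the set of $\mu\in P_{inv}(\M)$ such that
\[
\mu(\K_n)\ge1-1/n,\qquad\mu(H\wedge R_{H,n})\ge-1/n
\]
for all $n$ and all pairs. Both left sides are upper semicontinuous in $\mu$. Hence $\mathcal Q$ is compact and, by Steps 1 and 2, almost surely contains all limit points of $\mu_t$.

By Assumption \ref{a1}, any $\mu\in\mathcal Q$ has the form $a\mu_0+(1-a)\mu_+$ with $\mu_0\in P_{inv}(\M_0)$ and $\mu_+\in P_{inv}(\M_+)$. If $a>0$, choose a pair with $\mu_0H<0$. Then $-1/n\le a\mu_0H+(1-a)\mu_+H=a\mu_0H$ for every $n$, which is impossible. So $\mathcal Q\subset P_{inv}(\M_+)$, which proves (i) and (iii).

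\emph{Step 4.} Let $F_\delta=\{\dist(\cdot,O^c)\le\delta\}$. On $\mathcal Q$, the upper semicontinuous functions $\mu\mapsto\mu(F_\delta)$ decrease to $0$ as $\delta\downarrow0$. The convergence is uniform by Dini's theorem. So for small $\delta$, independent of $x$, we have $\limsup_t\mu_t^x(F_\delta)\le1/n$ a.s. The compact sets $\K_n\cap\{\dist(\cdot,O^c)\ge\delta\}$ prove (ii).\qed

\subsection{Proof of Theorem \ref{sharp}}

Let $\M=[0,\infty]\times[1,\infty]$ with coordinates $(y,\tau)$, and let $\M_0=\{y=\infty\}$. The process follows $\dot\tau=1$, $\dot y=-(y\wedge1)$, and $y$ jumps to $y+\tau$ at rate $1/\phi(\tau)$. The rate is continuous and vanishes at $\tau=\infty$, so Assumptions \ref{a1}--\ref{a3} hold.

Take $V=y$, $H=\tau/\phi(\tau)-(y\wedge1)$, $T=1$, and Lebesgue measure for $\vartheta$. Then $H$ is continuous on $\M$. The only element of $P_{inv}(\M_0)$ is the point mass at $(\infty,\infty)$, where $H=-1$. If $\tau<\infty$, the number $n_s$ of jumps in $[s,s+1]$ is Poisson with mean at most $1/\phi(\tau_s)$, and $|Y_s|\le2\tau_sn_s+C$. Since $\phi(as)\le a^2\phi(s)$ for $a\ge1$, we get $\E\phi(|Y_s|)\le C+C\phi(\tau_s)\E n_s^2\le C'$. So $(V,H)$ is a $\phi$-Lyapunov pair.

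As \eqref{test} fails, jumps occur at arbitrarily large times when $\tau_0<\infty$. After a jump at time $t$ we have $y\ge t/2$ on $[t,3t/2]$. Hence $\limsup_t\mu_t(\{y\ge R\})\ge1/3$ a.s.\ for every $R$.\qed

\section{Application: Stochastic PDEs}\label{s5}

We study mild solutions $x_t=(x_1(t),\dots,x_m(t))$ of
\begin{equation}\label{spde}
dx_i=[A_ix_i+f_i(\xi,x)]\,dt+\sigma_i(\xi,x)\,Q_i\,dW_t,\qquad\xi\in D,
\end{equation}
with the following notation.
\begin{itemize}
\item $D$ is a bounded connected open subset of $\R^N$ with smooth boundary, or a flat torus. It carries a probability measure $\m$ with a smooth positive density on $\overline D$, also denoted by $\m$.
\item $|\cdot|_r$ is the norm of $L^r(\m)$, and $\|\cdot\|_j$ is the norm of $L^j(\Omega)$.
\item $W$ is a cylindrical Wiener process on a separable Hilbert space $\U$.
\item $\M=C(\overline D;[0,\infty)^m)$ and $\rho(x)=1+|x|_\infty$. For a fixed $d\le m$, we let $\M_0$ be the set where $x_i\equiv0$ for some $i\le d$.
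\item $C$ and $\kappa$ are large and small positive constants which may change from line to line.
\end{itemize}

\begin{sass}\label{S1}
$A_i=\m^{-1}\operatorname{div}(\m\,a_i\nabla\,\cdot)$, where $a_i$ is smooth, symmetric and uniformly elliptic, with Neumann (conormal) or periodic boundary conditions. Each $Q_i$ is bounded from $\U$ to $L^q$, where $q\in[2,\infty)$ and $q>N$.
\end{sass}

\begin{sass}\label{S2}
The functions $f_i,\sigma_i$ are continuous, and locally Lipschitz in $x$ uniformly in $\xi$. We have $f_i\le C(1+|x|)$, $f_i\ge0$ when $x_i=0$, and $\sigma_i=x_ic_i$ with $c_i$ bounded. For $i\le d$, moreover, $c_i$ is continuous and $f_i=x_ig_i$, where $g_i$ is continuous and
\[
-C(1+|x|^k)\le g_i\le C\qquad\text{for some }k>0.
\]
\end{sass}

\begin{sass}\label{S3}
For some $p>k$ and all $t$ and $x_0$, we have $\E\rho(x_t)^p\le C+Ce^{-\kappa t}\rho(x_0)^p$.
\end{sass}

\begin{rem}
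These assumptions hold in the setting of \cite[Theorem 6.58]{FS}, and of \cite[Theorem 6.55]{FS} with $d=1$, once the zero order term of $A_i$ is moved into $f_i$.

The noise there is diagonal with entries $a_n$ in the eigenbasis $(e_n)$. For $N=1$ the $a_n$ are bounded, and we take $q=2$. For $N>1$ one has $\sum|a_n|^s|e_n|_\infty^2<\infty$ with $1/q:=1/2-1/s<1/N$. The map $v\mapsto(\langle v,e_n\rangle/|e_n|_\infty)_n$ is bounded from $L^1$ to $\ell^\infty$, and from $L^2$ to $\ell^2$ with weights $|e_n|_\infty^2$. The Riesz--Thorin and H\"older inequalities give $|Q^*v|_\U\le C|v|_{q'}$, where $q'$ is conjugate to $q$.

In case (ii) of their SPDE Assumption 4, the $g_i$ are bounded and Lemma \ref{diss}(a) below applies. In case (i), the proof of \cite[Lemma 6.45]{FS} and \eqref{mom} below give SPDE Assumption \ref{S3} for every $p$.
\end{rem}

\subsection{Semigroups}

We drop the index $i$ and fix a time horizon $t_1$. Let $S_t(\xi,\eta)$ be the kernel of $S_t=e^{tA}$, so that $S_t1=1$. Let $G_t(\xi)=t^{-N/2}e^{-\kappa|\xi|^2/t}$, periodized on the torus, and $G_tv(\xi)=\int G_t(\xi-\eta)v(\eta)\,\m(d\eta)$. We use the classical Gaussian and H\"older bounds (see \cite{GS}). For $0<t\le t'\le t_1$ and all small $\alpha>0$,
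\begin{equation}\label{kernel}
\begin{gathered}
0\le S_t(\xi,\eta)\le CG_t(\xi-\eta),\qquad S_t(\xi,\eta)\ge\kappa t^{-N/2}\ \text{ if }\dist(\xi,\eta)\le4\sqrt t,\\
|S_t(\xi,\eta)-S_{t'}(\xi',\eta)|\le C\Big(\frac{\dist(\xi,\xi')^2+t'-t}{t}\Big)^{\alpha}\big(G_t(\xi-\eta)+G_{t'}(\xi'-\eta)\big).
\end{gathered}
\end{equation}
Set $\beta=(1-N/q)/2>0$, fix $\alpha\le\beta/4$, and put $\gamma=\alpha/2$. For a predictable random field $\Psi$, let $J_t(\xi)$ be either of
\[
\int_0^tS_{t-s}\Psi_s(\xi)\,ds,\qquad\int_0^t\big\langle Q^*(S_{t-s}(\xi,\cdot)\Psi_s),dW_s\big\rangle .
\]

\begin{lem}\label{conv}
Let $j$ be large, $0\le\epsilon\le\beta/4$, $v\ge0$ and $t\le t_1$.
\begin{enumerate}[label=(\alph*)]
\item If $\|\Psi_s(\xi)\|_j\le s^{-\epsilon}G_sv(\xi)$, then $\|J_t(\xi)\|_j\le CG_tv(\xi)$ and $\||J_t|_{C^\gamma}\|_j\le Ct^{\gamma-N/2}|v|_1$.
\item For the norm $\sup_{s,\xi}e^{-\Lambda s}\|\Psi_s(\xi)\|_j/G_sv(\xi)$, the operator norm of $\Psi\mapsto J$ tends to $0$ as $\Lambda\to\infty$.
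\item If $\|\Psi_s(\xi)\|_j\le1$, then $\||J|_{C^\gamma([0,t_1]\times\overline D)}\|_j\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $q'\le2$, the Burkholder--Davis--Gundy and Minkowski inequalities give, for $j\ge2$,
\begin{equation}\label{bdg}
\|J_t(\xi)\|_j^2\le C\int_0^t\big|S_{t-s}(\xi,\cdot)\,\|\Psi_s\|_j\big|_{q'}^2\,ds .
\end{equation}
For the deterministic integral this follows from Cauchy--Schwarz. On $\R^N$, the product $G_{t-s}(\xi-\cdot)G_s(\cdot-\eta)$ is $G_t(\xi-\eta)$ times a translate of $G_{s(t-s)/t}$. Therefore, in both geometries,
\[
|G_{t-s}(\xi-\cdot)\,G_sv|_{q'}\le C(s\wedge(t-s))^{\beta-1/2}G_tv(\xi).
\]
The square of this time factor is integrable. We obtain (b), and $\|J_t(\xi)\|_j\le Ct^{\beta-\epsilon}G_tv(\xi)$ in (a). Using the last bound of \eqref{kernel} in the same computation gives
\[
\|J_t(\xi)-J_t(\xi')\|_j\le C\dist(\xi,\xi')^{2\alpha}\,t^{\beta-\epsilon-\alpha-N/2}|v|_1 .
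\]
In case (c) it gives $\|J_t(\xi)-J_{t'}(\xi')\|_j\le C(\dist(\xi,\xi')^2+|t-t'|)^\alpha$. Kolmogorov's criterion completes the proof.
\end{proof}

\subsection{A Harnack Inequality}

Let $b,c,\psi$ be predictable random fields, and consider
\begin{equation}\label{lin}
dw=(Aw+bw+\psi)\,dt+cw\,Q\,dW_t,\qquad w_0=v\in C(\overline D).
\end{equation}
We take $\psi=0$ unless it is mentioned. Constants below depend on $b,c$ only through a bound $L$.

\begin{lem}\label{linear}
If $|b|,|c|\le L$ and $\psi$ is bounded, then \eqref{lin} has a unique continuous solution, and it has all moments. Let $v\ge0$, $t\le t_1$, and let $j$ be large.
\begin{enumerate}[label=(\alph*)]
\item If $\psi\ge0$, then $w\ge0$.
\item We have $\|w_t(\xi)\|_j\le CG_tv(\xi)$, and
\[
\||w_t-S_tv|_{C^\gamma}\|_j\le Ct^{\gamma-N/2}|v|_1,\qquad\Big\|\sup_{s\le t}|w_s-S_sv|_\infty\Big\|_j\le Ct^\gamma|v|_\infty .
\]
\item Let $w'$ be the solution with the same $v$ and with coefficients $|b'|,|c'|\le L$. Suppose that $\||b_s-b'_s|(\xi)+|c_s-c'_s|(\xi)\|_{2j}\le\delta s^{-\epsilon}$, where $0\le\epsilon\le\beta/4$. Then $\||w_t-w'_t|_\infty\|_j\le C\delta t^{-N/2}|v|_1$.
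\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{conv}(b) the mild equation is a contraction, with weight $G_s1$ in general and with weight $G_sv$ if $\psi=0$. This gives existence, uniqueness and the first bound in (b). Continuity and the other two bounds follow from Lemma \ref{conv}(a),(c).

The difference $w-w'$ has zero initial value and the additional integrands $(b-b')w'$ and $(c-c')w'$. Their $L^j$ norms are at most $C\delta s^{-\epsilon}G_sv$. Lemma \ref{conv}(a),(b) give $\|w_t(\xi)-w'_t(\xi)\|_j\le C\delta G_tv(\xi)$, and another use of Lemma \ref{conv}(a) gives (c).

For (a), replace $Q$ by $Q_n=S_{1/n}Q\Pi_n$, where $\Pi_n$ are finite rank orthogonal projections increasing to the identity. The new noise is finite-dimensional with bounded coefficients, so the solution $w^n$ is a variational solution in $L^2$. It\^o's formula for $|(w^n)^-|_2^2$ and Gronwall's lemma give $w^n\ge0$.

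The $Q_n^*$ are uniformly bounded on $L^{q'}$ and converge strongly to $Q^*$. So $e_n(t,\xi)=\|w_t^n(\xi)-w_t(\xi)\|_2$ is uniformly bounded, and \eqref{bdg} gives
\[
e_n(t,\xi)^2\le o(1)+C\int_0^t|S_{t-s}(\xi,\cdot)\,e_n(s,\cdot)|_{q'}^2\,ds
\]
for each $(t,\xi)$. By Fatou's lemma, $\limsup_ne_n$ satisfies this inequality without the $o(1)$ term. It therefore vanishes, by Gronwall's lemma with kernel $(t-s)^{2\beta-1}$.
\end{proof}

The same proofs apply conditionally on $\F_s$ to an equation restarted at time $s$. By stopping, existence, uniqueness and (a) extend to locally bounded $b,c,\psi$. Applying (a) to differences shows that $w$ is increasing in $v$ and $\psi$, and that nonnegative solutions are increasing in $b$. We refer to these facts as \emph{comparison}.

\begin{lem}\label{harnack}
Let $|b|,|c|\le L$, $0<t_0<t_1$ and $j\ge1$. For all $v\ge0$ with $v\not\equiv0$,
\[
\Big\|\sup_{t_0\le t\le t_1}\big|\log(w_t/|v|_1)\big|_\infty\Big\|_j\le C .
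\]
\end{lem}

\begin{proof}
Assume $|v|_1=1$. The upper bound on $w$ follows from Lemma \ref{linear}(b), used at time $t_0$ and then after a restart.

For the lower bound, let $n$ be large and $\delta=t_0/n$. Take a maximal $\sqrt\delta/4$-separated set $\{\xi_a\}$ in $\overline D$, and put $\chi_a=(1-2\dist(\cdot,\xi_a)/\sqrt\delta)^+$. There are at most $Cn^{N/2}$ indices, and we have $\sum_a\chi_a\ge1/2$ and $|\chi_a|_1\ge\kappa\delta^{N/2}$. Call $a,a'$ neighbors if $\dist(\xi_a,\xi_{a'})\le\sqrt\delta$. Any two indices are joined by a chain of at most $C\sqrt n<n-1$ neighbors.

Let $r_l^a=|\chi_aw_{l\delta}|_1$. The solution restarted at time $l\delta$ from $\chi_aw_{l\delta}$ lies below $w$. Apply to it the second bound of Lemma \ref{linear}(b), Chebyshev's inequality, and the lower bound in \eqref{kernel}. Outside an event of probability $C_j\delta^{\gamma j}$, we obtain
\[
w_{(l+1)\delta}(\xi)\ge\kappa\delta^{-N/2}r_l^a\qquad\text{whenever }\dist(\xi,\xi_a)\le2\sqrt\delta .
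\]
In that case $r_{l+1}^{a'}\ge\kappa r_l^a$ for every neighbor $a'$ of $a$, including $a$ itself. Some $r_0^a$ is at least $\kappa n^{-N/2}$. If no exceptional event occurs for any $a$ and $l<n$, it follows that $\min w_{t_0}\ge e^{-Cn}$.

At most $Cn$ further steps cover $[t_0,t_1]$. Use the third bound of Lemma \ref{linear}(b) with $v=1$, together with comparison. It shows that during each step $\min w$ stays above half its value at the start of the step, outside an event of probability $C_j\delta^{\gamma j}$. Thus
\[
\Prb\Big(\min_{[t_0,t_1]\times\overline D}w<e^{-Cn}\Big)\le C_jn^{1+N/2-\gamma j},
\]
where $C$ does not depend on $j$. Since $j$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Well-posedness and Moment Bounds}

\begin{lem}\label{wp}
Under SPDE Assumptions \ref{S1} and \ref{S2}, equation \eqref{spde} has a unique continuous solution in $\M$. It depends continuously on $x_0$, in probability and locally uniformly in time. For all $j$,
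\begin{equation}\label{mom}
\Big\|\sup_{t\le t_1}\rho(x_t)\Big\|_j\le C\rho(x_0),\qquad\|\rho(x_{t=1})\|_j\le C(1+|x_0|_1).
\end{equation}
The laws $\Pp_1(x,\cdot)$ with $\rho(x)\le R$ form a tight family. If $i\le m$ and $x_i(0)\not\equiv0$, then almost surely $x_i(t,\xi)>0$ for all $t>0$ and $\xi\in\overline D$. Assumptions \ref{a1} and \ref{a2} hold.
\end{lem}

\begin{proof}
Compose $f$ and $\sigma$ with the projection onto $[0,n]^m$. For this globally Lipschitz system, Lemma \ref{conv} gives well-posedness, continuous dependence, and moments of the $C^\gamma$ norm at time $1$. Each component solves \eqref{lin} with bounded coefficients and with $\psi=f_i|_{x_i=0}\ge0$. So it is nonnegative, and by Lemma \ref{harnack} and comparison it becomes strictly positive if $x_i(0)\not\equiv0$.

In the mild equation, bound $f_i$ above by $C(1+|x|)$. Lemma \ref{conv}(b) gives $\|1+|x_t(\xi)|\|_j\le CG_t(1+|x_0|)(\xi)$ uniformly in $n$. Then Lemma \ref{conv}(a),(c) give \eqref{mom} uniformly in $n$. Hence the exit times from $[0,n]^m$ tend to infinity in probability, uniformly for bounded $x_0$, and all the assertions pass to \eqref{spde}. Finally, for $i\le d$ we have $\psi=0$, so $x_i(0)\equiv0$ implies $x_i\equiv0$ by uniqueness.
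\end{proof}

\begin{lem}\label{diss}
Under SPDE Assumptions \ref{S1} and \ref{S2}, the inequality in SPDE Assumption \ref{S3} holds
\begin{enumerate}[label=(\alph*)]
\item with $p=1$, if $\sum_i\int f_i(\xi,x(\xi))\,\m(d\xi)\le C-\kappa|x|_1$ on $\M$;
\item with every $p$, if for each $a>0$ there is $C_a$ such that $f_i\le C_a-ax_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), integrating \eqref{spde} gives $\E|x_t|_1\le C+Ce^{-\kappa t}|x_0|_1$, and we apply \eqref{mom}. In case (b), compare $x_i$ with the solution of \eqref{lin} with $b=-a$ and $\psi=C_a$. This gives $\|\rho(x_{t=1})\|_j\le Ce^{-a}\rho(x_0)+C_a'$ with $C$ independent of $a$. Choose $a$ large, iterate, and use \eqref{mom} between integer times.
\end{proof}

From now on SPDE Assumptions \ref{S1}--\ref{S3} are in force, and we fix $a\in(k,p)$. By Jensen's inequality, the bound in SPDE Assumption \ref{S3} also holds for all smaller positive exponents.

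\begin{lem}\label{occ}
There is $C$ such that $\limsup_t\mu_t^x\rho^a\le C$ a.s.\ for all $x\in\M$. Assumption \ref{a3} holds, even for all $x\in\M$. The set $P_{inv}(\M)$ is compact, and $\mu\rho^a\le C$ on it.
\end{lem}

\begin{proof}
Choose $T$ with $\Pp_T\rho^a\le\frac12\rho^a+C$. Then \eqref{comp} with $F_s=\rho(x_{s+T})^a$ gives the first claim. By Lemma \ref{wp}, for any $\epsilon$ and $R$ there is a compact $\K$ with $\Pp_1\Id_{\K^c}\le\epsilon+\Id_{\rho>R}$. So \eqref{comp} with $F_s=\Id_{\K^c}(x_{s+1})$ gives the second claim. The rest follows from Birkhoff's theorem and the Feller property.
\end{proof}

In particular, every measurable function bounded by $C\rho^k$ is tame.

\subsection{Invasion Rates}

Fix $i\le d$. For $x\in\M$ and nonzero $v\ge0$, let $w^{x,v}$ solve \eqref{lin} with $b=g_i(\cdot,x_t)$ and $c=c_i(\cdot,x_t)$, where $x_t$ starts at $x$. If $x_i\not\equiv0$, then $w^{x,x_i}$ is the $i$th component of the solution. If $x_i\equiv0$, then $w^{x,v}$ solves the linearized equation.

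Let $\tilde w$ solve the same equation with $b=0$. A spatially constant $b$ multiplies the solution by $\exp\int b$, so comparison gives
\begin{equation}\label{sandwich}
\exp\Big(-C\int_0^t\rho(x_s)^k\,ds\Big)\,\tilde w_t\le w_t^{x,v}\le e^{Ct}\tilde w_t .
\end{equation}
Hence, by Lemma \ref{harnack} and \eqref{mom},
\begin{equation}\label{H}
\Big\|\sup_{t_0\le t\le t_1}\big|\log(w_t^{x,v}/|v|_1)\big|_\infty\Big\|_j\le C\rho(x)^k .
\end{equation}
For integers $T\ge1$ define
\[
h_T(x,v)=\E\log\big(|w_T^{x,v}|_1/|v|_1\big),\qquad h_T(x)=h_T(x,1).
\]
Then $|h_T|\le C_T\rho^k$. Also $h_T$ is continuous in $(x,v)$. Indeed, stopping and Lemmas \ref{linear} and \ref{wp} show that $w_T^{x,v}$ is continuous in probability, and \eqref{H} gives uniform integrability.

By \eqref{H} there is $Z\ge0$ with $\E Z\le C_0\rho(x)^k$ such that
\begin{equation}\label{order}
e^{-Z}|v|_1\,w_t^{x,1}\le w_t^{x,v}\le e^Z|v|_1\,w_t^{x,1}
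\end{equation}
at $t=1$. By comparison, \eqref{order} holds for all $t\ge1$. This gives the key estimate
\begin{equation}\label{key}
|h_T(x,v)-h_T(x)|\le C_0\rho(x)^k,\qquad\text{with $C_0$ independent of $T$ and $v$.}
\end{equation}

\begin{lem}\label{rates}
For $\mu\in P_{inv}(\M)$, the invasion rate $\lambda_i(\mu):=\lim_T\mu h_T/T$ exists and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $|\mu h_T-T\lambda_i(\mu)|\le C$. The map $\lambda_i$ is affine and continuous, and $\lambda_i(\mu)=0$ if $\mu(\{x_i\equiv0\})=0$.
\item Fix $x$ and $v$. Almost surely, whenever $t_n\to\infty$ and $\mu^x_{t_n}\to\mu$, we have $t_n^{-1}\log w_{t_n}^{x,v}\to\lambda_i(\mu)$ uniformly on $\overline D$.
\item Fix $x,v,v'$. Almost surely, $w_t^{x,v'}/w_t^{x,v}$ converges uniformly to a random positive constant.
\item The process $(x_t,w_t/|w_t|_1)$ has exactly one invariant measure $\nu$ with first marginal $\mu$, and
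\[
\lambda_i(\mu)=\int\Big(\int_Dg_i(\cdot,x)\,v\,d\m-\frac12\big|Q_i^*(c_i(\cdot,x)v)\big|_\U^2\Big)\,\nu(dx,dv).
\]
\end{enumerate}
\end{lem}

By (a) and (d), $\lambda_i(\mu)$ is the rate $r_i(\mu)$ of \cite[Theorem 6.58]{FS}, and the infimum defining that rate is over a single measure.

\begin{proof}
(a) The Markov property and \eqref{key} give $|\mu h_{T+T'}-\mu h_T-\mu h_{T'}|\le C_0\mu\rho^k\le C$. So the limit exists, with the stated error. Each map $\mu\mapsto\mu h_T$ is continuous by Lemma \ref{occ}, and hence so is $\lambda_i$. If $\mu(\{x_i\equiv0\})=0$, then $\int h_T(x,x_i)\,\mu(dx)$ is the mean of an integrable difference of two variables with the same law. It vanishes, and \eqref{key} gives $\lambda_i(\mu)=0$.

(b) By \eqref{H} and SPDE Assumption \ref{S3}, the variables below are bounded in $L^{p/k}$. So the Borel--Cantelli lemma gives
\begin{equation}\label{BC}
\sup_{n+1\le s\le n+T+2}\big|\log(w_s/|w_n|_1)\big|_\infty=o(n)\quad\text{a.s.}
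\end{equation}
Apply \eqref{comp} to $F_s=\log(|w_{s+T}|_1/|w_s|_1)$, whose conditional mean is $h_T(x_s,w_s)$. By \eqref{BC}, $\int_0^tF_s\,ds=T\log w_t(\xi)+o(t)$ uniformly in $\xi$. Then \eqref{key} and Lemma \ref{occ} give
\[
\limsup_{t\to\infty}\big|t^{-1}\log w_t-T^{-1}\mu_th_T\big|_\infty\le C/T .
\]
Limit points $\mu$ are invariant by Step 1 of the proof of Theorem \ref{main}, and $\mu_{t_n}h_T\to\mu h_T$ by Lemma \ref{occ}. Use (a) and let $T\to\infty$.

(c) Let $l_t$ and $r_t$ be the minimum and maximum of $w'_t/w_t$, for $t\ge1$. By comparison, $l_t>0$ is nondecreasing and $r_t$ is nonincreasing. One of the nonnegative functions $w'_n-l_nw_n$ and $r_nw_n-w'_n$ has mass at least $\frac12(r_n-l_n)|w_n|_1$. Apply \eqref{H} at time $n$ to this function and to $w_n$. If $\rho(x_n)\le R$, then with conditional probability at least $1/2$ the solution started from it is at least $\kappa_R(r_n-l_n)w_{n+1}$ at time $n+1$. In that case $r_{n+1}-l_{n+1}\le(1-\kappa_R)(r_n-l_n)$. Fatou's lemma gives $\liminf_n\rho(x_n)<\infty$ a.s. So $r_n-l_n\to0$ by the conditional Borel--Cantelli lemma.

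(d) The pair process is Feller. By stopping, Lemma \ref{linear}(b) and \eqref{H}, the $C^\gamma$ norm of $w_1/|w_1|_1$ is bounded in probability, uniformly in $v$ and in bounded $x$. So the Krylov--Bogolyubov argument started from $\mu\otimes\delta_1$ gives $\nu$. Two such measures can be coupled with the same $x_0$ and the same noise, and (c) shows that they are equal.

Under $\nu$, the increments of $\log|w_n|_1$ are stationary and integrable. By \eqref{key}, $\lim_nn^{-1}\log|w_n|_1$ has mean $\lambda_i(\mu)$. By It\^o's formula, $\log|w_t|_1$ is the time integral of the integrand in (d) plus a continuous local martingale $M_t$, and $M_t=o(t+\langle M\rangle_t)$. Birkhoff's theorem gives the formula.
\end{proof}

\subsection{Main Results}

\begin{thm}\label{systems}
Suppose SPDE Assumptions \ref{S1}--\ref{S3} hold.
\begin{enumerate}[label=(\roman*)]
\item If $\max_{i\le d}\lambda_i(\mu)>0$ for every $\mu\in P_{inv}(\M_0)$, then the conclusions of Theorem \ref{main} hold. Moreover, for every $\epsilon>0$ there is $\delta>0$ such that, for all $x\in\M_+$,
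\[
\liminf_{t\to\infty}\mu_t^x\big(\{\delta\le x_i(\xi)\le1/\delta\text{ for all }\xi\in\overline D,\ i\le d\}\big)\ge1-\epsilon\quad\text{a.s.}
\]
\item Suppose that, for some $i\le d$, we have $\lambda_i(\mu)<0$ for every $\mu\in P_{inv}(\{x_i\equiv0\})$. For all $R,\epsilon>0$ there is $\delta>0$ with the following property. If $\rho(x_0)\le R$ and $|x_i(0)|_1\le\delta$, then $|x_i(t)|_\infty\to0$ exponentially fast with probability at least $1-\epsilon$. In particular, the system is not persistent.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For $i\le d$ and $T\ge1$, take $V=-\log|x_i|_1$, $\vartheta=T\delta_0$, and
\[
TH(x)=\begin{cases}-h_T(x,x_i),&x\in\M_+,\\-h_T(x)+C_0\rho(x)^k,&x\in\M_0.\end{cases}
\]
On $\M_+$ this equals $\Pp_TV-V$. By \eqref{key}, $H$ is upper semicontinuous. Both $|H|$ and $V^-$ are bounded by $C\rho^k$, hence tame. By \eqref{H}, $(V,H)$ is a Lyapunov pair with gauge $s^j$, where $j=\min(p/k,2)$. For $\mu\in P_{inv}(\M_0)$, Lemma \ref{rates}(a) gives $\mu H\le-\lambda_i(\mu)+C/T$. So Assumption \ref{a4} holds. By Lemma \ref{wp}, we may apply Theorem \ref{main} with $O=\{\min_\xi x_i>0\text{ for all }i\le d\}$.

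(ii) Put $r(x)=|x_i|_1$ and assume $r(x_0)>0$. By compactness and Lemma \ref{rates}(a), we can fix $T$ such that $\bar h=h_T+C_0\rho^k$ satisfies $\mu\bar h\le-2$ for all $\mu\in P_{inv}(\{x_i\equiv0\})$. The mass of $\tilde w$ is a martingale, so \eqref{sandwich} gives $\Pp_sr\le e^{Cs}r$ and $\Pp_s\log r\le\log r+Cs$. By \eqref{key}, $\Pp_T\log r-\log r\le\bar h$. Apply $\Pp_s$ to this inequality and integrate over $s\le t$. The previous bound controls the two boundary terms, and we get
\begin{equation}\label{drift}
\Pp_{t+T}\log r-\log r\le\frac1T\int_0^t\Pp_s\bar h\,ds+2CT .
\end{equation}

We claim that for all large $t$,
\begin{equation}\label{claim}
\int_0^t\Pp_s\bar h(x)\,ds\le-t+\rho(x)^a\qquad\text{whenever }r(x)\le e^{-t^2}.
\end{equation}
Suppose this fails along $t_n\to\infty$ at points $x^n$. The left side is at most $Ct_n+C\rho(x^n)^k$, so $\rho(x^n)^a\le Ct_n$. The measures $\nu_n=t_n^{-1}\int_0^{t_n}\Pp_s(x^n,\cdot)\,ds$ therefore satisfy $\nu_n\rho^a\le C$, $\nu_nr\to0$ and $\nu_n\bar h\ge-1$. They are tight by Lemma \ref{wp}, because $\nu_n-\nu_n\Pp_1\to0$ in total variation. Any limit point $\mu$ lies in $P_{inv}(\{x_i\equiv0\})$ and has $\mu\bar h\ge-1$. This contradiction proves \eqref{claim}.

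Let $U=\log r+2\rho^a$. By \eqref{drift}, \eqref{claim} and SPDE Assumption \ref{S3}, there are an integer $t_*$ and $\delta_*>0$ such that $\Pp_{t_*}U\le U-1$ on $\{0<r\le\delta_*\}$. Let $M_n$ be the martingale part of $U(x_{nt_*})$. By \eqref{H}, its increments are bounded in $L^j$, where $j=\min(p/a,2)>1$, uniformly over $\rho(x_0)\le R$. The inequalities of Doob and Burkholder on dyadic blocks give
\[
\Prb\Big(\sup_n(M_n-n/2)>y\Big)\le C_R\sum_{l\ge0}2^l(y+2^{l-2})^{-j},
\]
which is at most $\epsilon$ for large $y$. Choose $\delta$ with $\log\delta+2R^a+y\le\log\delta_*$. Outside the event above, induction on $n$ gives
\[
\log r(x_{nt_*})\le U(x_{nt_*})\le\log\delta_*-n/2 .
\]
By \eqref{BC}, $|x_i(t)|_\infty$ decays exponentially as well.
\end{proof}

\begin{rem}
In \cite[Theorem 6.55]{FS} with $d>1$, the extinction set is $\{x_1=\dots=x_d\equiv0\}$. The proof of strict positivity in Lemma \ref{wp} applies there too. So Theorem \ref{main}(ii) improves the lower bound on the total mass to a lower bound on $\min_\xi\sum_{i\le d}x_i(t,\xi)$.
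\end{rem}

We now take $m=d=1$, so that
\begin{equation}\label{one}
du=[Au+ug(\xi,u)]\,dt+uc(\xi,u)\,Q\,dW_t .
\end{equation}
Let $\lambda=\lambda_1(\delta_0)$ be the Lyapunov exponent of the linearization at zero. We need the noise to be nondegenerate in just one direction.

\begin{sass}\label{S4}
There is $e\in\U$ such that $Qe$ is continuous and $c(\xi,u)\,Qe(\xi)>0$ on $\overline D\times[0,\infty)$.
\end{sass}

\begin{thm}\label{scalar}
Suppose SPDE Assumptions \ref{S1}--\ref{S4} hold for \eqref{one}, and let $u_0\not\equiv0$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda>0$, then \eqref{one} is persistent as in Theorem \ref{systems}(i). There is exactly one $\mu_+\in P_{inv}(\M_+)$, and $\mu_t\to\mu_+$ a.s.
\item If $\lambda<0$, then $t^{-1}\log u_t\to\lambda$ uniformly on $\overline D$ a.s.
\item Let $\lambda=0$, and suppose that $|g(\xi,u)-g(\xi,0)|+|c(\xi,u)-c(\xi,0)|\le Cu^\theta$ for $u\le1$ and some $\theta>0$. Then $\mu_t\to\delta_0$ and $t^{-1}\log u_t\to0$ uniformly on $\overline D$ a.s.
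\end{enumerate}
In cases (ii) and (iii), $\delta_0$ is the only invariant probability measure.
\end{thm}

The H\"older condition in (iii) is automatic under the hypotheses of \cite{FS}.

\begin{proof}
\emph{Step 1: zero lies in the support of every invariant measure.} It suffices to show that $\Prb(|u_1|_\infty<\delta)>0$ for all $u_0$ and $\delta>0$. By Girsanov's theorem, we may replace $g$ by $g-K\,c\,Qe$ for any $K>0$. Let $\kappa(R)>0$ be the minimum of $c\,Qe$ over $\overline D\times[0,R]$. As in \eqref{sandwich},
\[
u_t\le\exp\Big(Ct-K\int_0^t\kappa(|u_s|_\infty)\,ds\Big)\tilde w_t .
\]
By Lemma \ref{linear}(b) there is $R$, independent of $K$, such that $e^C\sup_{t\le1}|\tilde w_t|_\infty\le R$ with probability at least $1/2$. On that event $|u_1|_\infty\le Re^{-K\kappa(R)}$. Now take $K$ large.

\emph{Step 2: $\lambda>0$.} Theorem \ref{systems}(i) applies, so only uniqueness remains. Let $\mu,\mu'\in P_{inv}(\M_+)$ be ergodic. Choose a strictly positive $u_0'$ whose occupation measures converge a.s.\ to $\mu'$. By Step 1, there is $u_0\le u_0'$ whose occupation measures converge a.s.\ to $\mu$. The difference $u'-u$ solves \eqref{lin} with locally bounded coefficients, so $u_t\le u_t'$. Hence $\mu F\le\mu'F$ for all bounded continuous increasing $F$, and equality holds by symmetry. Such functions determine the Laplace transforms of the finite-dimensional distributions, so $\mu=\mu'$.

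\emph{Step 3: $\lambda<0$.} By Theorem \ref{systems}(ii), there is an open ball around zero from which $u_t\to0$ with probability at least $1/2$. By Step 1, every limit point of $\mu_t$ charges this ball. So $u_t$ visits it at arbitrarily large rational times, and L\'evy's zero-one law gives $u_t\to0$ a.s. Lemma \ref{rates}(b) gives the rate.

\emph{Step 4: a corrector.} From now on let $\lambda=0$, and write $w^v=w^{0,v}$. By Lemma \ref{rates}(c), \eqref{order} and dominated convergence, the limit
\[
\Phi(v)=\lim_{T\to\infty}\E\log\big(|w_T^v|_1/|w_T^1|_1\big)
\]
exists. It is increasing in $v$, and it satisfies $\Phi(sv)=\Phi(v)+\log s$ and $|\Phi(v)-\log|v|_1|\le C_0$. The Markov property gives
\[
\E\Phi(w_1^v)-\Phi(v)=\lim_T\big(h_{T+1}(0)-h_T(0)\big).
\]
In particular the limit on the right exists, so it equals $\lambda=0$. Thus $\zeta=\Phi(v)-\Phi(w_1^v)$ has mean zero. By \eqref{H}, all its moments are bounded uniformly in $v$.

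Its variance is also bounded below. Let $\mathcal E=\exp(\langle e,W_1\rangle-|e|_\U^2/2)$. Under $\mathcal E\,\Prb$, the coefficient $b$ of the equation for $w^v$ increases by $c(\cdot,0)Qe\ge\kappa(0)$. By comparison, $\E[\mathcal E\Phi(w_1^v)]\ge\E\Phi(w_1^v)+\kappa(0)$. Cauchy--Schwarz then gives
\begin{equation}\label{var}
\E\zeta^2\ge\kappa(0)^2/\operatorname{Var}\mathcal E>0 .
\end{equation}

\emph{Step 5: the linearization error.} Let $u_0=v$, $r=|v|_1$ and $y=-\Phi(v)$. We may assume $N\theta/2\le\beta/4$. Take $L\ge|g(\cdot,0)|_\infty$, and let $\bar u$ solve \eqref{lin} from $v$ with coefficients $\max(g(\cdot,u_t),-L)$ and $c(\cdot,u_t)$. Then $u\le\bar u$. These coefficients are bounded and differ from those of $w^v$ by at most $Cu_s^\theta$. By Lemma \ref{linear}(b), $\|u_s(\xi)^\theta\|_{2j}\le Cr^\theta s^{-N\theta/2}$. So Lemma \ref{linear}(c) gives $\||\bar u_1-w_1^v|_\infty\|_j\le Cr^{1+\theta}$.

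Combining this with \eqref{H} and $r\le e^{C_0-y}$, we obtain
\[
u_1\le e^\eta w_1^v,\qquad\eta=\log(1+e^{Z-\theta y}),
\]
where $Z\ge0$ has all moments bounded uniformly in $v$. Splitting according to whether $Z\le\theta y/2$ shows that $\E\eta\le Cy^{-4}$ for $y\ge1$. Since $\Phi$ is increasing,
\begin{equation}\label{step}
-\Phi(u_1)\ge y+\zeta-\eta .
\end{equation}

\emph{Step 6: $\lambda=0$.} Let $\varphi(y)=y+1/y$ for $y\ge1$ and $\varphi(y)=2$ for $y\le1$. This function is convex, nondecreasing and $1$-Lipschitz, and $\varphi''(y)=2y^{-3}$ for $y>1$. By \eqref{step}, $\E\zeta=0$ and \eqref{var}, there is $R$ such that for $y>R$,
\[
\E\varphi(-\Phi(u_1))-\varphi(y)\ge\kappa y^{-3}\,\E[\zeta^2;|\zeta|\le y/2]-Cy^{-4}>0 .
\]
Therefore $F=\varphi(\max(-\Phi,R))$ satisfies $\Pp_1F\ge F$ on $\M_+$, with strict inequality on $\{\Phi<-R\}$.

Suppose that $\mu\in P_{inv}(\M_+)$, and let $u_0$ have law $\mu$. By \eqref{H} and Lemma \ref{occ}, $F(u_1)-F(u_0)$ is integrable. Its two terms have the same law, so its mean is zero. Hence $\mu(\{\Phi<-R\})=0$. But $\{\Phi<-R\}$ contains a punctured neighborhood of zero, which contradicts Step 1. Thus $P_{inv}(\M)=\{\delta_0\}$. So $\mu_t\to\delta_0$ a.s., and Lemma \ref{rates}(b) gives $t^{-1}\log u_t\to0$.
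\end{proof}

\begin{rem}\label{limits}
Without nondegeneracy, both outcomes occur at $\lambda=0$. The equation $\partial_tu=\Delta u+u^2(1-u)$ is persistent, while $\partial_tu=\Delta u-u^2$ is not.

For systems, rates of both signs do not decide the question either. Consider
\[
\partial_tu=\Delta u+u(z\wedge1-\tfrac12-u),\qquad\partial_tz=\Delta z+z(1-z)+su .
\]
For every $s\ge0$, the ergodic measures on $\{u\equiv0\}$ sit at $z\equiv0$ and $z\equiv1$, with rates $-1/2$ and $1/2$. If $s=0$ and $z_0\equiv0$, then $u$ dies out. If $s=1$, then $u_0\not\equiv0$ forces $\liminf_t\min z_t\ge1$, and so $u_t\to1/2$.
\end{rem}

\section{Examples}\label{s6}

\subsection{Fisher-KPP on a Torus with Space-Time White Noise}

On a circle of length $\ell$, consider
\begin{equation}\label{fkpp}
du=[u_{xx}+f(u)]\,dt+\epsilon\sigma(u)\,dW_t,
\end{equation}
where $\dot W$ is space-time white noise. Let $f\in C^2[0,\infty)$ have polynomial growth, with $f(0)=0$, $f'(0)>0$, and $f(u)/u\to-\infty$ as $u\to\infty$. This includes every reaction term allowed in \cite{KKMS}. Let $\sigma$ be Lipschitz and differentiable at zero, with $\sigma(0)=0$, $\sigma'(0)\ne0$, and $\sigma(u)\ne0$ for $u>0$.

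\begin{thm}\label{kpp}
Define $\epsilon_c>0$ by
\[
\epsilon_c^2\,\sigma'(0)^2=\sqrt{144/\ell^2+48f'(0)}-12/\ell .
\]
\begin{enumerate}[label=(\roman*)]
\item If $0<\epsilon<\epsilon_c$, then \eqref{fkpp} is persistent and has exactly one invariant measure $\mu_+$ with $\mu_+(\{0\})=0$. For every $u_0\not\equiv0$, $\mu_t\to\mu_+$ a.s.
\item If $\epsilon>\epsilon_c$, then $\delta_0$ is the only invariant measure. For every $u_0\not\equiv0$, almost surely and uniformly in space,
\[
\frac1t\log u_t\to f'(0)-\frac{\epsilon^2\sigma'(0)^2}{2\ell}-\frac{\epsilon^4\sigma'(0)^4}{48}<0 .
\]
\item If $\epsilon=\epsilon_c$ and $\sigma(u)=\sigma'(0)u+O(u^{1+\theta})$ at zero for some $\theta>0$, then $\delta_0$ is the only invariant measure, and $\mu_t\to\delta_0$ a.s.
\end{enumerate}
\end{thm}

\begin{proof}
SPDE Assumptions \ref{S1}--\ref{S4} hold with $q=2$ and $e=\pm1$, by Lemma \ref{diss}(b). It remains to compute $\lambda$.

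For $\partial_tZ=\frac12Z_{xx}+\varsigma Z\dot W$, the stationary law of $Z/\int Z$ is that of $\varrho=e^{\varsigma B}/\int_0^\ell e^{\varsigma B}$, where $B$ is a Brownian bridge of length $\ell$ \cite[Theorem 2.1]{GK}. The resulting exponent is computed in \cite[Section 2]{GK}, and we recall the calculation. For a bridge of length $t$, Yor's formula \cite{MY} reads
\[
\E\exp\Big(-s\Big/\int_0^te^{2B}\Big)=\exp\Big(-\frac{\operatorname{arcosh}^2(1+s)}{2t}\Big).
\]
Expanding to second order in $s$ gives $\E(\int_0^te^{2B})^{-2}=t^{-2}+(3t)^{-1}$. By rotation invariance and Brownian scaling, $\E\int\varrho^2=\ell\,\E\varrho(0)^2=1/\ell+\varsigma^2/12$. By Lemma \ref{rates}(d), the exponent of $Z$ is $-\varsigma^2/(2\ell)-\varsigma^4/24$.

The linearization of \eqref{fkpp} is solved in law by $e^{f'(0)t}Z_{2t}$ with $\varsigma^2=\epsilon^2\sigma'(0)^2/2$. So $\lambda$ is the expression in (ii). It is strictly decreasing in $\epsilon$ and vanishes at $\epsilon_c$. Apply Theorem \ref{scalar}.
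\end{proof}

\subsection{SIR Epidemic Model}

Let $z$ and $u$ be the susceptible and infected densities in the model of \cite[Section 7.3]{FS}:
\begin{align*}
dz&=[d_1\Delta z+\Lambda-\eta z-uR(z,u)]\,dt+\alpha_1z\,dB_t^1,\\
du&=[d_2\Delta u-\delta u+uR(z,u)]\,dt+\alpha_2u\,dB_t^2,
\end{align*}
with Neumann boundary conditions. Here $R(z,u)=\beta z/(1+c_1z+c_2u+c_3zu)$, and $B^1,B^2$ are independent Brownian motions. The constants $c_3,\alpha_1,\alpha_2$ are nonnegative and the others are positive. Let $s_t$ be the stationary solution of $ds=(\Lambda-\eta s)\,dt+\alpha_1s\,dB^1_t$, and set
\[
\lambda=\E\frac{\beta s_0}{1+c_1s_0}-\delta-\frac{\alpha_2^2}2 .
\]

\begin{thm}\label{sir}
The disease is persistent, in the sense of Theorem \ref{systems}(i), if and only if $\lambda>0$. If $\lambda\le0$, then $\mu_t(|u|_\infty\wedge1)\to0$ a.s.\ for every initial condition.
\end{thm}

\begin{proof}
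SPDE Assumptions \ref{S1}--\ref{S3} hold by Lemma \ref{diss}(a), since $R$ is bounded. Let $\bar z$ solve the first equation without the infection term, with $\bar z_0=z_0$. Then $z\le\bar z$, and
\[
|\bar z_t-s_t|_\infty\le|z_0-s_0|_\infty\,e^{\alpha_1B_t^1-(\eta+\alpha_1^2/2)t}\to0 .
\]
So there is only one invariant measure on $\{u\equiv0\}$, and its invasion rate is $\lambda$. Theorem \ref{systems}(i) gives persistence for $\lambda>0$.

For the converse we use a strict comparison, an idea from \cite{NS}. Suppose there is an ergodic measure in $P_{inv}(\M_+)$, and start from it. It\^o's formula gives
\[
\frac1t\log|u_t|_1\le\frac1t\int_0^t\frac{\beta s_r}{1+c_1s_r+c_2\min u_r}\,dr-\delta-\frac{\alpha_2^2}2+o(1).
\]
The left side tends to $0$ by Lemma \ref{rates}. The processes $s_r$ and $\min u_r$ are each stationary, ergodic and strictly positive, so the upper limit of the right side is strictly less than $\lambda$. Thus $\lambda>0$. Consequently, for $\lambda\le0$ every limit point of $\mu_t$ is carried by $\{u\equiv0\}$.
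\end{proof}

\subsection{Stochastic Competitive Lotka-Volterra}

The system of \cite[Section 7.4]{FS} has $g_i=m_i-\sum_ja_{ij}x_j$ with $a_{ii}>0$ and $a_{ij}\ge0$. Lemma \ref{diss}(b) applies with $k=1$. Hence its invasion rates are the exponents of Lemma \ref{rates}. Under the hypothesis of \cite[Theorem 7.23]{FS}, Theorem \ref{systems}(i) shows that, for all but a small fraction of time, every species is bounded away from zero at every point of the habitat.

\end{document}
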